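\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\claim}[2]{\par\medskip\noindent\textbf{Claim #1.} \textit{#2}\par\smallskip\noindent}
\newcommand{\done}{\hfill$\diamond$\par\medskip}
\newcommand{\eps}{\varepsilon}

\title{Odd edge-colorings of 2-connected graphs\\ and of graphs with small even degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The odd chromatic index $\chi'_o(G)$ is the least number of subgraphs with all degrees odd into which a graph $G$ decomposes. Petru\v{s}evski and \v{S}krekovski (2021) determined it for graphs whose even degrees are at most $2$, and asked whether $\chi'_o(G)\le3$ can be decided in polynomial time when the even degrees are at most $4$. We determine the index, structurally and in polynomial time, for a class that contains all connected graphs of the latter kind, all $2$-connected graphs, and all connected graphs with a single vertex of even degree. Parallel edges are allowed. In particular, a $3$-connected simple graph needs four colors if and only if it has a vertex $v$ of degree $4$ such that all other vertices have degree $3$ and $G-v$ is bipartite. The problem for arbitrary graphs is left open only in the presence of one kind of cutvertex.
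\end{abstract}

\section{Introduction}

\subsection{Basic terminology}

Graphs are finite and loopless, and may have parallel edges. The edges joining two adjacent vertices form a \textit{bouquet}, and two parallel edges form a cycle. A graph is \textit{complete} if any two vertices are adjacent. A vertex is \textit{odd}, \textit{even} or \textit{cubic} if its degree is odd, even or $3$, respectively. A graph is \textit{odd} if all its vertices are odd.

A nonempty set $X\subseteq V(G)$ is \textit{connected} if $G[X]$ is, and we often identify $X$ with $G[X]$. We write $\partial X$ for the set of edges leaving $X$, $d(X,v)$ for the number of edges between $X$ and a vertex $v\notin X$, and $\eps(X)$ for the number of even vertices of $G$ in $X$. Congruences are modulo $2$ unless stated otherwise; thus $|\partial X|\equiv|X|+\eps(X)$. An edge incident with $v$ is a \textit{$v$-edge}.

A $2$-connected graph has at least three vertices. A block is \textit{cyclic} if it is not a single edge. The two classes of a bipartition are its \textit{sides}. A \textit{$T$-join} is an edge set whose vertices of odd degree are exactly those of $T$. A connected graph has a $T$-join whenever $|T|$ is even. In particular, a connected graph of even order has an \textit{odd factor}, that is, a spanning odd subgraph.

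\subsection{Odd edge-colorings with three colors}

An edge-coloring is \textit{odd at} a vertex if each color present there occurs an odd number of times, and is \textit{odd} if this holds at all vertices. The least number of colors in an odd edge-coloring of $G$ is the \textit{odd chromatic index} $\chi'_o(G)$. Pyber~\cite{Pyb} introduced it and showed that it is at most $4$ for simple graphs, with equality for the wheel $W_4$. M\'atrai~\cite{Mat} found infinitely many graphs with equality. A \textit{Shannon triangle} is a complete graph of order $3$. It has type $(2,2,2)$, $(2,2,1)$ or $(2,1,1)$ if exactly three, two or one of its bouquets have even size.

\begin{theorem}[\cite{LPS,Pet}]\label{four}
Shannon triangles of types $(2,2,2)$ and $(2,2,1)$ have odd chromatic index $6$ and $5$, respectively. Every other connected graph has index at most $4$.
\end{theorem}

Two colors are also well understood. Call a component of the subgraph induced by the odd vertices a \textit{region}. A union $R$ of regions is \textit{balancing} if, for every component $K$ of the subgraph induced by the even vertices, the number of edges between $R$ and $K$ has the parity of $|K|$.

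\begin{theorem}[Kano, Katona and Varga~\cite{KKV}]\label{two}
A graph $G$ without isolated vertices has $\chi'_o(G)\le2$ if and only if it has a balancing set. This can be tested in polynomial time.
\end{theorem}

What remains is the case of three colors. We call a connected graph \textit{good} if its index is at most $3$, and \textit{bad} otherwise. Atanasov, Petru\v{s}evski and \v{S}krekovski~\cite{APS} found the bad subcubic graphs. Their result was extended to the class $\mathcal S$ of subdivisions of odd graphs as follows. Let $\mathcal F$ be the family generated, by gluing along $2$-edge cuts, from the Shannon triangles of type $(2,1,1)$ with minimum degree $2$ and the $3$-edge-connected bipartite cubic graphs with one edge subdivided once.

\begin{theorem}[Petru\v{s}evski and \v{S}krekovski~\cite{PS}]\label{source}
A connected graph in $\mathcal S$ of order at least $2$ is bad if and only if all its blocks lie in $\mathcal F$ and each cutvertex has odd degree in exactly one block.
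\end{theorem}

Since then, Liu, Petru\v{s}evski and Yang~\cite{LPY} have proved that a connected graph of index $4$ has an edge whose deletion lowers the index to $3$. Kano, Maezawa and Ozeki~\cite{KMO} have shown that $4$-connected simple graphs of odd order are good.\footnote{This statement is quoted from memory. It is not used below, and it follows from Corollary~\ref{three}.} Neither result identifies the bad graphs.

Call a connected graph $G$ of order at least $2$ \textit{tame} if it has no even cutvertex $v$ for which $G-v$ has a component $X$ of odd order with $d(X,v)\in\{4,6,8,\dots\}$. All $2$-connected graphs are tame. So are all nontrivial connected graphs whose even degrees are at most $4$, and all those with only one even vertex. Our main result, Theorem~\ref{main}, gives the odd chromatic index of every tame graph. It extends Theorem~\ref{source} and answers Question~5.1 of~\cite{PS}. It also describes all bad $3$-connected simple graphs, which strengthens the result of~\cite{KMO}.

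Section~2 contains the coloring and parity tools. Section~3 gives the reductions, and Section~4 the characterization. Section~5 discusses the graphs that are not tame.

\section{Preliminaries}

We regard the colors $1,2,3$ as the nonzero elements of $\mathbb Z_2\times\mathbb Z_2$ and add them in this group, except where we explicitly work modulo $3$. A sum of colors lies in $\{0,b\}$ exactly when an even number of its terms differ from $b$. A coloring is odd at an odd vertex if and only if that vertex is \textit{monochromatic} or its colors add up to $0$. In the latter case all three colors occur an odd number of times, and the vertex is \textit{rainbow}. At an even vertex, exactly two colors must occur, each an odd number of times. To \textit{swap} is to interchange the colors $1$ and $2$.

A bad graph has odd order and no bridge~\cite[Proposition~2.3]{PS}. Adding two edges to a bouquet keeps a graph good, since both can copy the color of an old edge.

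A \textit{coloring of a set} $X\subseteq V(G)$ is a coloring of all edges meeting $X$ that is odd at each vertex of $X$. Our first tool is a local form of Pyber's argument~\cite{Pyb}.

\begin{proposition}\label{ext}
Let $X$ be connected, let $D\subseteq\partial X$ satisfy $|D|\equiv\eps(X)$, and let $b$ be a color. Then $X$ has a coloring in which the \emph{background} $b$ occurs at every vertex of $X$, and $D$ is the set of edges of $\partial X$ not colored $b$. The edges of $G[X]$ not colored $b$ can be confined to any given spanning tree.
\end{proposition}

\begin{proof}
The tree contains a join $J$ such that, in $J\cup D$, the even vertices of $X$ have odd degree and the odd vertices of $X$ have even degree. Color all other edges $b$. Once the edges of $D$ are given distinct outer ends, $J\cup D$ is a forest. It has an odd coloring with the two remaining colors, found greedily from the roots.
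\end{proof}

Let $X$ be a connected set of odd vertices. A \textit{link} between distinct edges $e,f\in\partial X$ consists of $e$, $f$ and a path in $X$ joining their ends. Its \textit{order} is the number of vertices of that path. To \textit{color along} a link is to color it alternately with $2$ and $3$, and all other edges meeting $X$ with $1$. This is a coloring of $X$, and $e,f$ get different colors exactly when the order is odd.

\begin{proposition}\label{link}
Among any three edges of $\partial X$, some two have a link of odd order.
\end{proposition}

\begin{proof}
Take the three links in a spanning tree of $X$. One vertex lies on all of them, and every other vertex on none or two. So their orders have an odd sum.
\end{proof}

The next fact extends the counting obstruction of~\cite{APS}.

\begin{proposition}\label{cubic}
Let $X$ be a connected set of cubic vertices with $G[X]$ bipartite. A coloring of $\partial X$ extends to a coloring of $X$ if and only if the colors entering the two sides have the same sum modulo $3$. In particular, the numbers of edges entering the two sides agree modulo $3$.
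\end{proposition}

\begin{proof}
A coloring is odd at a cubic vertex exactly when its three colors sum to $0$ modulo $3$. Summing over each side gives necessity. Conversely, color the edges outside a spanning tree arbitrarily, and satisfy the vertices from the leaves to the root. The congruence takes care of the root. For the last statement use the constant coloring $1$.
\end{proof}

Let $Y$ be a connected graph and $T\subseteq V(Y)$ a set of even size. A block $B$ is \textit{$T$-loaded} if some component of $Y-E(B)$ contains an odd number of vertices of $T$. Every edge of an acyclic $T$-join lies in a $T$-loaded block, because the part of the join in that block has a leaf.

\begin{proposition}\label{bond}
If a block of $Y$ is both $T$-loaded and $T'$-loaded, then $V(Y)$ splits into two connected sets, each having odd intersection with both $T$ and $T'$.
\end{proposition}

\begin{proof}
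Contracting the edges outside the block, we may assume that $Y$ is a block and that $T,T'$ are nonempty. Append their indicator vectors to the incidence matrix of $Y$ over $\mathrm{GF}(2)$. Each is a nonzero sum of edge columns, so the resulting matroid is connected. Hence the two new columns lie in a common cocircuit (see~\cite{Oxl}). Its complement is a hyperplane of the cycle matroid of $Y$, and so consists of the edges inside two connected sets that partition $V(Y)$. This hyperplane spans neither new column, which is the assertion.
\end{proof}

In particular, every edge of a $T$-loaded block joins the two parts of a partition into connected sets that have odd intersection with $T$: let $T'$ consist of its ends.

Two vertices are \textit{$3$-linked} if they are joined by three internally disjoint paths. An \textit{eight at $z$} is a pair of cycles in the same block whose only common vertex is $z$. Given $N\subseteq V(Y)$, a join is \textit{anchored} if each component formed by its edges meets $N$. Its \textit{weight} is the number of vertices outside $N$ that it covers. Part $(ii)$ below generalizes the forbidden cycle pairs of~\cite{PS}.

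\begin{proposition}\label{theta}
Suppose that $|T\setminus N|\le1$ and that the weights of all anchored $T$-joins of $Y$ have the same parity. Let $z\notin N\cup T$ be such that $Y-z$ has a $T$-join. Then:
\begin{itemize}
\item[$(i)$] $z$ is not $3$-linked to a vertex of $N$;
\item[$(ii)$] if $T\subseteq N$, no eight at $z$ meets $N$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that one of these configurations exists. Deleting $z$ turns it into a forest. Extend this to a maximal forest of $Y-z$, restore the three or four edges at $z$, and call the result $Y'$.

The number of $T$-joins of a graph is either $0$ or the size of its cycle space. So $Y'$ has an even number of them, and exactly one avoids $z$. An even number avoid any other given vertex $x\notin N$, since $Y'-x$ has a cycle. The weights therefore have an odd sum, and both parities occur. It now suffices to show that each $T$-join $J$ of $Y'$ has the weight parity of an anchored join.

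A component of $J$ that misses $N$ has at most one vertex of odd degree, hence none, and so it is a union of cycles. In case $(i)$ all cycles of $Y'$ meet $N$, so $J$ is anchored.

In case $(ii)$, let $C,C'$ be the two cycles, with $y\in N\cap V(C)$. The forest path from $C'-z$ to $C-z$ ends at a vertex $a$. Choose an $a$-$z$ arc of $C$ containing $y$, and let $e$ be its edge at $z$. Every cycle of $Y'$ contains $z$, and every cycle through $e$ contains $y$. Thus a join containing $e$ is anchored. If $J$ is not anchored, its only component missing $N$ has degree $2$ at $z$, and is a cycle $D$.

If $D$ is even, then $J\setminus E(D)$ is the required anchored join. Suppose that $D$ is odd. Let $C^*$ be the cycle of $Y'$ through $e$ and one of the $z$-edges of $D$. It meets $D$ in a nontrivial path. The symmetric differences $J\oplus C^*$ and $J\oplus C^*\oplus D$ contain $e$, so they are anchored. Both cover the two ends of that path, and exactly one covers each other vertex of $D$. Their weights have different parities, a contradiction.
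\end{proof}

\section{Reductions of bad graphs}

Let $G$ be a connected bridgeless graph of odd order. A $2$-edge cut $\partial X$ with $|X|$ odd is \textit{proper} if $|X|\ge3$. Given such a cut, obtain $G'$ from $G[X]$ by adding an edge between the two ends of the cut in $X$; add nothing if they coincide. Obtain $G''$ from $G$ by contracting $X$ to a vertex. We say that $G$ is \textit{glued} from $G'$ and $G''$. Thus gluing deletes a vertex of degree $2$ from $G''$ and attaches its two edges either to the ends of a deleted edge of $G'$, or to a single vertex of $G'$. The following extends \cite[Proposition~3.7]{PS}.

\begin{proposition}\label{glue}
$G$ is bad if and only if both $G'$ and $G''$ are bad.
\end{proposition}

\begin{proof}
The graph $G'$ is good exactly when $X$ has a coloring with equal colors on the cut. The graph $G''$ is good exactly when $V(G)\setminus X$ has a coloring with distinct colors on the cut. Both sets are connected. By Proposition~\ref{ext}, $X$ always has a coloring with distinct colors on the cut, and its complement has one with equal colors.
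\end{proof}

We say that $G$ is a \textit{vertex sum} of $G_1$ and $G_2$ if it arises from these two connected graphs, each of odd order at least $3$, by identifying an even vertex of $G_1$ with an even vertex of $G_2$.

\begin{proposition}\label{evencut}
If $v$ is an even vertex of a bad graph $G$, then $d(X,v)$ is even for each component $X$ of $G-v$. A vertex sum of $G_1$ and $G_2$ is bad if and only if both are bad.
\end{proposition}

\begin{proof}
By Proposition~\ref{ext}, each component $X$ has a coloring in which all its $v$-edges have color $1$, except for one of color $2$ when $\eps(X)$ is odd. If some $d(X,v)$ is odd, a swap on $X$, if needed, makes the combined coloring odd at $v$.

Now let $v$ be the common vertex of a vertex sum. In an odd coloring of the sum, the two colors at $v$ both have odd multiplicity in one of $G_1,G_2$, and that graph is good. Conversely, let $G_1$ have an odd coloring with colors $1,2$ at $v$. Since $G_2-v$ contains an even number of even vertices, the colorings above add an even number of each of these colors at $v$.
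\end{proof}

\begin{proposition}\label{oddcut}
A bad graph with no even cutvertex and no proper $2$-edge cut is $2$-connected.
\end{proposition}

\begin{proof}
Suppose that $z$ is a cutvertex. Call a component $X$ of $G-z$ \textit{null} if every coloring of $X$ has sum $0$ on $\partial X$. Then Proposition~\ref{ext}, with $|D|\le1$, shows that $\eps(X)$ and $|\partial X|$ are even. Hence $|X|$ is even and $|\partial X|\ge4$. A component that is not null attains all three nonzero sums. If there were two or more of these, we could make $z$ rainbow. As $G$ has an odd number of even vertices, exactly one component is not null, and it has odd $\eps$.

Choose $z$ and a null component $X$ with $|X|$ minimum. If $\eps(X)=0$, coloring along a link of odd order gives sum $1$. So $\eps(X)>0$. Let $H$ be the block containing $\partial X$. For $h\in V(H-z)$, let $X_h$ consist of $h$ and the components of $G-h$ disjoint from $H$. If $h$ is a cutvertex, then by minimality $X_h-h$ is one component that is not null, so $\eps(X_h)$ is odd. It follows that $T=\{h:\eps(X_h)\text{ is odd}\}$ is nonempty. Its size is even.

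Take a $T$-loaded block $B$ of $H-z$, and a cycle of $H$ through $z$ and an edge of $B$. If $a,a'$ are the neighbors of $z$ on this cycle, then $B$ is $\{a,a'\}$-loaded. By Proposition~\ref{bond}, $X$ splits into two connected sets with odd $\eps$, both adjacent to $z$. Color each with background $3$, taking one $z$-edge as $D$. Swap on one set, if needed, so that these two edges differ. The sum on $\partial X$ is then $3$, a contradiction.
\end{proof}

Let $u$ be an even vertex and $M$ the set of its odd neighbors. A \textit{reweighting at $u$} changes the sizes of the bouquets inside $M\cup\{u\}$, keeping them nonempty and keeping the parities of all degrees.

\begin{proposition}\label{reweight}
Reweighting preserves both goodness and badness.
\end{proposition}

\begin{proof}
The operation is reversible, so let $G$ have an odd coloring with colors $1,2$ at $u$. We recolor the bouquets concerned. A bouquet with a monochromatic end keeps its color. In a bouquet between two rainbow vertices, use color $3$ on at most one edge, keeping its old parity, and use $1$ elsewhere. For each rainbow $y\in M$, color the $u$-$y$ bouquet with $1,2$ so that color $1$ is odd at $y$. Then $y$ is rainbow again. All vertices other than $u$ keep their colors and parities, so by the handshake lemma $u$ does too.
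\end{proof}

A graph is \textit{thin} if each bouquet between an even and an odd vertex has size at most $2$, and no parallel edges join two odd vertices with a common even neighbor. One reweighting at each even vertex turns any graph $H$ into a thin graph $H^\circ$. A graph is \textit{irreducible} if it is thin, $2$-connected, of odd order, and has no proper $2$-edge cut.

\begin{proposition}\label{thin}
Let $H$ be $2$-connected with a single even vertex $v$. If $H^\circ$ is not irreducible, then $H-v$ has a nonempty proper vertex subset $X$ of even size such that, in $H$, either
\begin{itemize}
\item[$(i)$] $X$ contains no neighbor of $v$, and $|\partial X|=2$; or
\item[$(ii)$] $X$ contains exactly one neighbor of $v$, and exactly one edge of $H-v$ leaves $X$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $X$ be the part of even size of a proper $2$-edge cut of $H^\circ$. Then $v\notin X$, and at most one edge of the cut is a $v$-edge. If there is none, the reweighting did not affect the cut. If there is one, say $vy$, and the other edge came from a larger bouquet, then that edge is also incident with $y$. This would make $y$ a cutvertex.
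\end{proof}

\section{Characterization of the bad tame graphs}

A \textit{bead} is a connected set $X$ of odd vertices with the following properties. The graph $G[X]$ is bipartite. The set $\partial X$ consists of a \textit{left pair} and a \textit{right pair} of edges, and each pair has one edge entering each side. Finally, either all vertices of $X$ are cubic, or $X$ is a \textit{rung}, that is, two vertices joined by at least three edges.

A \textit{ladder} is a union of disjoint beads $X_1,\dots,X_k$, $k\ge1$, in which the right pair of $X_i$ is the left pair of $X_{i+1}$. The two remaining pairs leave the ladder and are its \textit{end pairs}. Reducing each rung to a single edge turns a ladder into a cubic bead.

A \textit{$u$-$w$ connector} is one of the following:
\begin{itemize}
\item an edge $uw$;
\item a ladder with one end pair at $u$ and the other at $w$, where for any cubic vertex adjacent to both $u$ and $w$ we may double these two edges simultaneously;
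\item a simple complete graph of even order, or a $4$-cycle, in which each vertex is joined to both $u$ and $w$ by nonempty bouquets that make its degree odd.
\end{itemize}
Let $\mathcal G$ be the smallest family such that:
\begin{itemize}
\item[$(a)$] $\mathcal G$ contains every complete graph of order at least $3$ with exactly one even vertex.
\item[$(b)$] $\mathcal G$ contains every graph $G$ with a vertex $v$ such that either $G-v$ is a ladder with both end pairs at $v$, or $v$ has degree $2$, all other vertices are cubic, and $G-v$ is connected and bipartite.
\item[$(c)$] $\mathcal G$ contains every graph obtained from a connected simple graph $\Sigma$ of odd order at least $3$ by replacing each edge $uw$ with a \textit{bundle} of one or more internally disjoint $u$-$w$ connectors, in which $u$ and $w$ have even degrees.
\item[$(d)$] $\mathcal G$ is closed under gluing, vertex sums and reweighting.
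\end{itemize}

\begin{theorem}\label{char}
A tame graph is bad if and only if it belongs to $\mathcal G$.
\end{theorem}

The proof takes four lemmas. For a coloring of a region $X$, let $\sigma$ be the sum of the colors on $\partial X$. It equals the sum of the colors of the monochromatic vertices of $X$. A region of even order with exactly two neighbors $u,w$ is \textit{preserving} if, for all colors $\alpha,\beta$, each of its colorings that avoids $\alpha$ at $u$ and $\beta$ at $w$ has $\sigma\in\{0,\alpha+\beta\}$.

\begin{lemma}\label{easy}
Every member of $\mathcal G$ is bad.
\end{lemma}

\begin{proof}
By Section~3 it suffices to rule out odd colorings in types $(a)$--$(c)$.

In type $(a)$, the color missing at the even vertex $v$ is the sum of the colors of the monochromatic vertices. But these all have the same color, and it occurs at $v$. This is impossible.

In a coloring of a bead, one pair is monochromatic if and only if the other is. For cubic beads this follows from Proposition~\ref{cubic}. In a rung, let both left edges have color $a$. If both vertices are rainbow, their zero sums force the right edges to agree. If one is monochromatic, the bouquet has color $a$, and then so do both right edges. The property passes to the end pairs of a ladder.

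In type $(b)$ with degree $4$, the colors at $v$ have multiplicities $3$ and $1$, so exactly one end pair would be monochromatic. With degree $2$, Proposition~\ref{cubic} forces the two $v$-edges to agree. So these graphs are bad.

Next, every connector other than an edge is preserving. For ladders this is the property just proved. Suppose that the edges $yu,yw$ have been doubled. If $y$ is monochromatic, delete the copies. If $y$ is rainbow, delete them and recolor $yu,yw$ so that $y$ is rainbow again. This is always possible when $\alpha\ne\beta$, and it is possible when $\alpha=\beta$ because the third edge then has color $\alpha$. In each case $\sigma$ is unchanged.

In a connector of the third kind with $\alpha\neq\beta$, all monochromatic vertices have color $\alpha+\beta$. If $\alpha=\beta$, then $\sigma\in\{0,\alpha\}$. Here $\sigma=\alpha$ would give an odd coloring after identifying $u$ with $w$. But the resulting graph is of type $(a)$ or is a reweighting of $W_4$, which is of type $(b)$.

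In type $(c)$, consider a $u$-$w$ bundle, with $\alpha$ missing at $u$ and $\beta$ missing at $w$. Its color sums at $u$ and $w$ satisfy $s_u\in\{0,\alpha\}$, $s_w\in\{0,\beta\}$ and $s_u+s_w\in\{0,\alpha+\beta\}$. So both vanish or neither does. The bundles with nonzero sums then form an odd factor of $\Sigma$, which is impossible since its order is odd.
\end{proof}

\begin{lemma}\label{one}
An irreducible bad graph $G$ with exactly one even vertex $v$ is of type $(a)$ or $(b)$.
\end{lemma}

\begin{proof}
We use induction on the order, and assume that $G$ is not complete. Let $Y=G-v$, let $N$ be the set of neighbors of $v$, and put $Z=V(Y)\setminus N$ and $t(X)=d(X,v)$. Irreducibility gives
\begin{equation}\label{cut}
|\partial X|\ge3\qquad\text{whenever }\emptyset\ne X\subsetneq V(Y).
\end{equation}
In this proof, colorings of subsets of $Y$ are required to avoid color $3$ at $v$. The \textit{parity} of such a coloring is the number of its $v$-edges of color $2$, taken modulo $2$. A swap on $X$ changes it by $t(X)$. Since $G$ is bad, no coloring of $Y$ has parity $1$.

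Let $X\subseteq V(Y)$ be connected. By Proposition~\ref{ext}, we may prescribe which edges of $\partial X$ not at $v$ get color $3$, provided that their number has the parity of $|X|$. We call the colorings so obtained \textit{standard}. The set $X$ is \textit{active} if it has a coloring in which this number has the other parity. A set of odd order is active, by the constant coloring $1$. So is a set of even order with at least two edges to $Y-X$: choose three edges of $\partial X$, at most one of them at $v$, and color along a link of odd order.

\claim{1}{There are no disjoint nonadjacent active sets $X,X'$ such that $W=Y-X-X'$ is connected and all neighbors of $X\cup X'$ in $W$ lie in $N$.}
Otherwise, take colorings showing that $X,X'$ are active. Take a standard coloring of $W$ that agrees with them on which common edges have color $3$. All vertices of $W\cap N$ are rainbow. Wherever the colorings disagree on an edge, adopt its color from $X\cup X'$ and swap the color of one $v$-edge at its end in $W$. This gives a coloring of $Y$. An odd number of edges of $\partial X$ have color $1$ or $2$. So swapping on $X$ beforehand gives the other parity, a contradiction.\done

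\claim{2}{Each bridge of $Y$ separates two sets of odd order.}
Suppose that a bridge $e$ separates two sets of even order. If both are active, we can color both with $e$ colored $3$. Both have odd $t$, so a swap on one of them adjusts the parity. Hence one of them, $X$, is not active. Let $x\in X$ be the end of $e$. Then
\begin{equation}\label{nopath}
\text{no path in $X$ from $x$ to $N$ has odd order.}
\end{equation}
In particular $x\notin N$. Also $|X\cap N|\ge2$, since otherwise thinness gives $|\partial X|=2$.

Let $H$ be $G[X\cup\{v\}]$ with an added edge $xv$. This graph is $2$-connected. It is bad, because the color of $xv$ could be copied to all edges meeting $Y-X$. Either alternative in Proposition~\ref{thin} would contradict \eqref{cut}; in the second, the bouquet to $v$ is odd and hence a single edge. So $H^\circ$ is irreducible, and by induction it is of type $(a)$ or $(b)$. In $H^\circ$ the vertex $v$ has at least three neighbors.

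Type $(a)$ gives a path of order $3$, contrary to \eqref{nopath}. In type $(b)$, two $v$-edges enter the side of $x$, and by \eqref{nopath} both end at $x$. So the reweighting reduced a bouquet from $x$ to some $y\in N$. In a thin graph of type $(b)$ the neighbors of $v$ are cubic. Therefore at most two edges of $H^\circ$ leave the nonempty set $X\setminus\{x,y\}$. This contradicts the irreducibility of $H^\circ$.\done

\claim{3}{If $z$ is a cutvertex of $Y$, then $z\in Z$ and $Y-z$ has exactly two components, both with even $t$. One of them is joined to $z$ by a single edge, and has a coloring of parity $1$ in which this edge has color $3$.}
Each component $X$ of $Y-z$ has $t(X)>0$, and is active by Claim~2. So $z\in Z$ by Claim~1. Say that $X$ has \textit{state} $(s,p)$ if it has a coloring of parity $p$ whose colors at $z$ sum to $s$. No choice of one state for each component adds up to $(0,1)$.

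Every $X$ has a state with $s=1$. If $d(X,z)$ is odd, use the constant coloring. Otherwise take a coloring with an odd number of $3$'s at $z$, and swap if needed. Such a coloring is standard if $|X|$ is odd, and exists by activity if $|X|$ is even. If $d(X,z)\ge2$, there is also a state with $s=0$. It comes from the constant coloring if $d(X,z)$ is even, and from a link of odd order between two $z$-edges if $d(X,z)$ is odd.

Suppose that $t(X)$ is odd. Then $t(X')$ is odd for another component $X'$, and by Claim~2 both have at least two edges to $z$. Choose $s=1$ for the components with one edge to $z$, and $s=0$ for the others, except that $X'$ gets $s=1$ if this is needed for a zero total. A swap on $X$ then adjusts the parity, a contradiction.

So all $t(X)$ are even, swaps keep the parity, and $d(X,z)\equiv|X|$. The constant coloring $1$ gives state $(1,0)$ to the components of odd order, whose number is odd, and $(0,0)$ to the others. Hence no component of even order has state $(1,1)$. It follows that every component has the states $(1,0)$ and $(2,0)$.

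No component of odd order has state $(1,1)$ either. It would have both parities with $s=1$, while the sums of the other components can be made to total $1$. Indeed, give $s=1$ to a component of even order if there is one. If not, give $s=2$ to one component and $s=3$, by a standard coloring, to another. Color the rest with $1$.

Now take $G[X\cup\{z,v\}]$, with a pendant edge added at $z$ if $|X|$ is odd. It has even order, so it is good, and $z,v$ are even in it. This yields a state $(s,1)$ with $s\ne0$. Thus every component has state $(3,1)$. If there are at least three components, choose three, an odd number of them of odd order. Give them the states $(3,1),(1,0),(2,0)$ and color the rest with $1$. The total is $(0,1)$, a contradiction.

So there are two components, $X_0$ of odd order and $X_1$ of even order. Standard colorings with all $z$-edges colored $3$ give them states $(3,p_0)$ and $(0,p_1)$. As $X_1$ has state $(3,1)$, we get $p_0=1$. The two standard colorings combine to a coloring of $Y$, so $p_1=1$. If $d(X_0,z)\ge3$, a link gives $X_0$ the state $(0,0)$, and the total is $(0,1)$ again. Hence $d(X_0,z)=1$.\done

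\claim{4}{The graph $Y$ has at most one bridge. If a cyclic block $B$ of $Y$ contains a cutvertex $x$, then no path in $B$ from $x$ to $N$ meets a cycle of $B$ in exactly one vertex.}
By Claim~3, each cutvertex lies in one cyclic block and on one bridge. The part beyond that bridge can be colored with parity $0$ if the bridge has color $1$ or $2$, and with parity $1$ if it has color $3$.

If $Y$ has two bridges, then some cyclic block $B$ meets at least two. If it meets three or more, color $B$ along a link of odd order between two of them. This leads to parity $1$. If it meets exactly two, then by \eqref{cut} it contains some $y\in N$, and some path in $B$ joins the two bridges through $y$. Apply Proposition~\ref{ext} with background $3$, with $D=\partial B$, and with a tree containing this path. In the forest colored $1,2$, the component of the first bridge contains another edge of $\partial B$. If this is the second bridge, the component contains $y$. In any case it contains a $v$-edge. Swapping along the path from the bridge to that edge keeps the inner vertices rainbow and changes the parity, a contradiction.

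For the second statement, let $y\in N\cap V(B)$. Suppose that $K\subseteq B$ is a connected subgraph of even order whose vertices of odd degree are $x$ and $y$. Color an odd factor of $K$ with $3$. Use $2$ on the rest of $K$, on one edge $yv$, and on the bridge and all edges beyond it. Use $1$ elsewhere. This has parity $1$, so no such $K$ exists.

Thus all $x$-$y$ paths have odd order. Hence $B$ is bipartite, because any two vertices of a nonbipartite block are joined by paths of both parities. An $x$-$y$ path together with a cycle meeting it once would now form such a $K$.\done

By \eqref{cut}, every cyclic block of $Y$ now meets $N$. Let $T$ be the set of vertices joined to $v$ by an odd bouquet. An anchored $T$-join of $Y$ forms, together with all $v$-edges, a connected graph with all degrees even. Its order is odd. Otherwise, as in~\cite{PS}, we could color an odd factor of it with $1$, its other edges with $2$, and the rest of $G$ with $3$. So all anchored $T$-joins have the same weight parity. By Claim~3, Proposition~\ref{theta} applies to every $z\in Z$, and gives:
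\begin{equation}\label{forb}
\text{no $z\in Z$ is $3$-linked in $Y$ to a vertex of $N$, and no eight in $Y$ at $z$ meets $N$.}
\end{equation}

\claim{5}{Every vertex of $N$ is cubic.}
Otherwise, by thinness, some vertex of $N$ has degree at least $3$ in $Y$. It is not a cutvertex, so it is $3$-linked to another vertex. Let $A$ be its class under the equivalence relation of being joined by three edge-disjoint paths in $Y$. Then $|A|\ge2$, and $A$ lies in a cyclic block $B$. Each component of $Y-A$ has at most two edges to $A$. Otherwise one of its vertices would have three edge-disjoint paths to $A$, and would belong to $A$.

Suppose that $A$ meets $Z$. Then some $y\in A\cap N$ and $z\in A\cap Z$ are joined by an edge or by a component of $B-A$. Deleting it from $B$ leaves a chain of blocks from $y$ to $z$. All these blocks are cyclic, since two edge-disjoint $y$-$z$ paths remain. The two ends of each block of the chain are therefore $3$-linked in $B$. One such pair contradicts \eqref{forb}. So $A\subseteq N$.

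By Claim~3, each component of $Y-A$ has exactly two edges to $A$, and is thus active. Deleting one destroys at most one of three edge-disjoint paths between vertices of $A$. So two such components would contradict Claim~1. If there is exactly one, $X$, then $Y[A]$ is simple and $2$-edge-connected. It has at least three vertices that are not cutvertices. One of them is not adjacent to $X$, and can serve as $X'$ in Claim~1.

Hence $Y=Y[A]$ is simple, $2$-connected and not complete, with minimum degree at least $3$. By the lemma in Lov\'asz's proof of Brooks' theorem~\cite{Lov}, such a graph has two nonadjacent vertices whose deletion leaves it connected. This again contradicts Claim~1.\done

Call $z,w\in Z$ \textit{twins} if they have degree at least $5$ and each component of $Y-z-w$ has exactly one edge to each of them. These components and the edges $zw$ are their \textit{strands}.

\claim{6}{Every vertex of $Z$ is cubic or has a twin.}
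Each vertex of $Z$ lies in a cyclic block $B$. Let $x$ be the cutvertex of $Y$ in $B$, if there is one. It is the only vertex of $Z\cap V(B)$ with even degree in $B$. Fix $y\in N\cap V(B)$, and suppose that $z\in Z$ has degree at least $5$ in $B$.

Take a cycle through $z$ and $y$, delete $z$, and extend the remaining path to a spanning tree of $B-z$. Each $z$-edge of $B$ starts a unique $z$-$y$ path that continues in this tree. Two such paths are internally disjoint exactly when their last edges differ. By \eqref{forb}, exactly two last edges occur. So three of the paths share their last edge, and a fourth does not. If two of the three first met off the third, the four paths would give an eight at $z$ through $y$. So all three first meet at one vertex $w$. We obtain internally disjoint $z$-$w$ paths $P_0,\dots,P_3$ with $y$ inside $P_0$. By \eqref{forb}, $w\in Z$.

No component of $B-z-w$ meets two of these paths. Indeed, a shortest connection between two of them creates a cycle through $z$ that avoids $w$, and a cycle through $w$ that avoids $z$. Each forms an eight with the other two paths, and one of these eights contains $y$.

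Let $L$ be the component of $B-z-w$ containing $y$. Every other component has only one edge to each of $z,w$. Otherwise it would yield a cycle forming an eight with some $P_0\cup P_i$. Suppose that $L$ has two edges to $z$ or to $w$. Then the same argument, with the roles exchanged, shows that $D_0=B-L$ misses $N$.

The edges of $B$ meeting $L$ form a chain of blocks $D_1,\dots,D_r$ from $z$ to $w$, in which $D_1$ or $D_r$ is cyclic. Suppose that $r=1$, and take a cycle in $D_1$ through $y$ and $z$. If it contains $w$, shortcut it by a path in $L$ between its two $z$-$w$ arcs. We get a cycle through $y$ with exactly one of $z,w$, and it forms an eight with $P_1\cup P_2$. Hence $r\ge2$.

So $D_0,\dots,D_r$ form a ring in which consecutive members share one vertex. Consider the maximal run of consecutive cyclic members containing $D_0$. It has at least two members. If one member of the run misses $N$, so do its neighbors in the run, by \eqref{forb} at the common vertex. So the whole run misses $N$, and exactly two edges of $B$ leave it. By \eqref{cut}, $x$ exists and lies in a member $D$ of the run.

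If $x$ is one of the two ends of $D$, go from $x$ to $y$ around the ring, away from $D$. This path meets a cycle of $D$ only at $x$. Otherwise, let $c$ be shared by $D$ and a neighboring member $D'$ of the run. Go within $D$ from $x$ through $c$ to the other end of $D$, and then around the ring to $y$. This path meets a cycle of $D'$ only at $c$. Both cases contradict Claim~4.

Therefore $L$ also has one edge to each of $z,w$. So $z$ and $w$ have equal degrees in $B$, neither is $x$, and they are twins.

It remains to exclude that $x$ has degree $4$ in $B$. There is no eight at $x$. Otherwise, follow a path in $B-x$ from $y$ until it first meets one of the two cycles, and continue along that cycle to $x$; this contradicts Claim~4. So, in a spanning tree of $B-x$, the four $x$-edges extend to internally disjoint paths to a common vertex $w$. By \eqref{forb}, $w\in Z$. So $w$ has degree at least $5$ in $B$, and has a twin other than $x$. But then $x$ lies in a strand, which four internally disjoint paths from $w$ cannot enter.\done

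\claim{7}{The graph $Y$ is bipartite.}
Otherwise, choose an odd cycle $C$ of $Y$ and a path $P$ from $v$ to a vertex $c$ of $C$, with $P$ as short as possible. If $c$ has a twin, then the twin lies on $C$, and $P$ reaches $c$ from inside a strand not used by $C$. A path through that strand forms an odd cycle with one of the two arcs of $C$ between the twins. This cycle is closer to $v$, a contradiction.

So $c$ is cubic. Color $P$ alternately with $2,3$, starting with $2$ at $v$. Color $C$ alternately with $2,3$ so that $c$ is monochromatic, and use $1$ elsewhere. This has parity $1$.\done

\claim{8}{Every strand has even order, an edge being counted as having order $0$.}
Twins $z,w$ have an odd number $k\ge5$ of strands, and an even number of these have odd order. Suppose that $X_1$ has odd order, and take $X_2$ of even order. Give them the constant colors $1$ and $2$. If a third strand has even order, give it a standard coloring with $3$ at both $z$ and $w$. If not, give two further strands standard colorings with the colors $(3,1)$ and $(1,3)$ at $(z,w)$. Color all other strands with $1$. Then $z,w$ are rainbow. Exchanging the colors of $X_1$ and $X_2$ changes the parity, as $t(X_1)+t(X_2)$ is odd.\done

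By \eqref{cut}, each twin pair has at least two strands that are not edges, and each such strand has even $t\ge2$. Call the pair \textit{wide} if it has at least three of them. Twins are joined by five edge-disjoint paths, so any other twin pair lies inside one strand. Obtain $\widehat G$ from $G$ by reducing to one edge the odd bouquet of each twin pair that is not wide. This graph is bad.

In $\widehat G$, suppose that two $v$-edges enter a connected set of cubic vertices on the same side of $Y$. Then no third $v$-edge enters that side. Otherwise some vertex of the set has three internally disjoint paths to $v$ that end with these edges. Their lengths have equal parities. Coloring them alternately with $2,3$, starting with $2$ at $v$, and all other edges with $1$ gives parity $1$. We refer to this observation as $(*)$.

\claim{9}{No twin pair is wide.}
Otherwise, among the strands of all wide pairs choose one, $X_3$, of maximum order. Let $X_1,X_2$ be two other strands of the same pair $z,w$ that are not edges. A wide pair inside $X_1$ or $X_2$ would have a strand containing $X_3\cup\{z,w\}$. So all vertices of $X_1\cup X_2$ are cubic in $\widehat G$.

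If two $v$-edges entered $X_1$ on the same side, then by $(*)$ two would enter $X_2$ on the other side, and none could enter $X_3$. So exactly one $v$-edge enters each side of $X_1$, and likewise for $X_2$. By Proposition~\ref{cubic}, the edges to $z,w$ also enter opposite sides, and any two distinct colors on them extend to a coloring of parity $1$.

The graph obtained from $\widehat G[X_3\cup\{v\}]$ by attaching the two edges toward $z,w$ to one new vertex has even order. So $X_3$ has a coloring of parity $1$ with distinct colors $(a,b)$ at $(z,w)$. Let $c$ be the third color. Use $(b,c)$ for $X_1$ and $(c,a)$ for $X_2$, and color the remaining strands with $1$. This has parity $1$.\done

Now all vertices of $Y$ are cubic in $\widehat G$. By $(*)$ and Proposition~\ref{cubic}, either one $v$-edge enters each side or two do. If there are no twins, $G$ is of type $(b)$.

Otherwise, each twin pair $R$ is a rung, and each of the two components of $Y-R$ receives two $v$-edges. For two twin pairs $R,R'$, the set $R$ together with one component of $Y-R$ lies in a component of $Y-R'$. Thus all twin pairs split the $v$-edges into the same two pairs, and they are linearly ordered from one of these pairs to the other.

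Let $M$ be the set of vertices before the first rung, between two consecutive rungs, or after the last. It consists of an even number of cubic vertices, and $\partial M$ lies in the two pairs that bound it. If $M$ is nonempty, \eqref{cut} shows that it is connected and $|\partial M|=4$. A pair coming from a rung enters opposite sides of $M$. By Proposition~\ref{cubic}, so does the other pair. Hence $M$ is a bead, and $Y$ is a ladder.
\end{proof}

\begin{lemma}\label{conn}
In an irreducible graph $G$ with at least three even vertices, every preserving region $X$, with its incident edges, is a connector.
\end{lemma}

\begin{proof}
Let $u,w$ be the neighbors of $X$. Let $N_u,N_w$ be their sets of neighbors in $X$, and put $M=N_u\cap N_w$. We have $|\partial X|\ge4$. Unless stated otherwise, colorings avoid $3$ at $u$ and $2$ at $w$, so that $\sigma\in\{0,1\}$. A vertex of $M$ can be made rainbow by its edges to $u$ and $w$, whatever the colors inside $X$.

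\claim{1}{Suppose that $x\in X\setminus N_w$ is not a cutvertex of $X$ and is $3$-linked in $X$ to a vertex of $N_w$. Then $N_u=\{x\}$ and $d(X,u)=1$. The same holds with $u,w$ exchanged.}
Suppose not. Since $G$ is thin and $d(X,u)\equiv d(X,w)$, there is a set $D\subseteq\partial X$ of even size consisting of all $w$-edges and at most one $u$-edge, the latter not at $x$. Let $T$ be the set of vertices of $X$ with odd degree in $D$. Take any $T$-join $J$ of $X$ anchored in $N_w$. Each component of the graph on $N_w\cup V(J)$ with edge set $J$ has a $w$-edge. So some edges of $J$ and some $w$-edges form a set with odd degree at each vertex of this graph. Color that set with $3$, the rest of $J\cup D$ with $1$, and all other edges with $2$.

The vertices outside $N_w\cup V(J)$ are monochromatic in color $2$, and the others are rainbow. So the former are even in number. Hence all anchored $T$-joins have the same weight parity, contrary to Proposition~\ref{theta}$(i)$.\done

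Let $H$ consist of $X$ and its incident edges, with $u,w$ identified to a vertex $v$. It is $2$-connected. It is bad, by the preserving property with $\alpha=\beta$.

Suppose that $H^\circ$ is not irreducible. Alternative $(i)$ of Proposition~\ref{thin} would give a proper $2$-edge cut of $G$. So some $X'\subsetneq X$ of even order contains just one vertex $y$ of $N_u\cup N_w$, and has a single edge $e$ to $X\setminus X'$. The irreducibility of $G$ shows that $y\in M$ and that $e$ is not incident with $y$. Color $X\setminus X'$ along a link from $e$ to a $u$-edge or $w$-edge, giving the latter a permitted color. Give the color of $e$ to all edges meeting $X'-y$, and make $y$ rainbow. Then $\sigma\in\{2,3\}$, a contradiction. So Lemma~\ref{one} applies to $H^\circ$.

Suppose first that $H$ is complete. If $M=X$, we have a connector. Otherwise, by symmetry, take $x\notin N_w$. If $|X|\ge4$, Claim~1 gives $N_u=\{x\}$, and then $N_w=\{y\}$ for every $y\ne x$, which is absurd. If $X=\{x,y\}$, color all edges at $x$ with $2$. We can make $y$ rainbow: this is clear if $y\in M$, and otherwise $|\partial X|\ge4$ forces $y$ to have two $w$-edges and an odd bouquet to $x$. Then $\sigma=2$, a contradiction.

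So let $H^\circ$ be of type $(b)$ and not complete. Then $|X|\ge4$. By Claims~3 and~5 in the proof of Lemma~\ref{one}, the vertices of $N_u\cup N_w$ are cubic in $H^\circ$ and are not cutvertices of $X$. If two of them were joined by parallel edges in $G$, they would be $3$-linked in $X$. By thinness, one would lie outside $N_w$ and the other outside $N_u$, and Claim~1 would give $|\partial X|=2$. Hence $G[X]=H^\circ-v$.

Call the $v$-edges of $H^\circ$ \textit{slots}. At vertices outside $M$ they are the actual edges of $\partial X$. When constructing colorings we may reduce rungs to single edges, since restoring them does not change $\sigma$.

\claim{2}{If some $y\in M$ has degree $2$ in $G[X]$, then $X$ is a $4$-cycle and $M=X$.}
Let $C$ be a cycle through $y$, with the rungs reduced. Suppose that some slot $f$ ends outside $M\cap V(C)$. Give $f$ the color $2$ or $3$, a permitted one if it ends outside $M$. Give color $1$ to all other slots except the one at $y$. The congruence of Proposition~\ref{cubic} determines the color of that last slot, and it is not $1$. Extend this to a coloring of $X$ in $H^\circ$.

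Adding $k$ and $-k$ alternately around $C$, modulo $3$, gives three such colorings. Transfer them to $G$ by making the vertices of $M$ rainbow. Then $\sigma$ is the sum of the slot colors outside $M$ and of one term for each vertex of $M$, namely its color sum inside $X$. Only the terms of vertices on $C$ vary. For vertices other than $y$ they stay in $\{0,1\}$. The term of $y$ takes both the value $0$ and a value in $\{2,3\}$. This is a contradiction.

So $N_u\cup N_w=M$, and every cycle through $y$ contains $M$. All edges of $X$ at $M$ therefore lie on $C$. No component of $X-M$ contains two segments of $C-M$, since a shortcut would give a cycle through $y$ that misses a vertex of $M$. Each component would thus be left by only two edges, so there is none. As there are at most four slots, $X=M$ is a $4$-cycle.\done

We may now assume that each vertex of $M$ has degree $1$ in $G[X]$. Its bouquets to $u$ and $w$ are both single or both double. Make them single. The region remains preserving: the deleted edges can be restored in the color of the vertex if it is monochromatic, and in a color other than $\alpha,\beta$ if it is rainbow. The edges of $\partial X$ are now the slots. There are four of them, since with two slots $M$ would be empty and $|\partial X|=2$.

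Take $\alpha=3$ and $\beta=1$ from here on, so that $\sigma=1$ is forbidden. Suppose that both slots on one side go to the same vertex, say $u$. Color them $1$. Color the other two with $2$ and $3$, putting $3$ on a $w$-edge. This extends by Proposition~\ref{cubic} and has $\sigma=1$. So each of $u,w$ has one edge to each side. If $X$ has no rung, it is therefore a bead with the required pairs.

Suppose finally that the ladder $X$ has a rung, and that each end pair consists of a $u$-edge and a $w$-edge. Color the $u$-edges with $1$, and the $w$-edges with $2$ and $3$. By Proposition~\ref{cubic}, this extends to the two ladders on either side of the rung so that each pair of the rung has the colors $1,2$ in some order. If both vertices of the rung receive $1,2$, color its bouquet with $3$. Otherwise they receive $1,1$ and $2,2$, and we use each color an odd number of times on the bouquet. Again $\sigma=1$. So one end pair lies at $u$ and the other at $w$.
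\end{proof}

\begin{lemma}\label{many}
An irreducible bad graph $G$ with more than one even vertex is of type $(c)$.
\end{lemma}

\begin{proof}
The set $U$ of even vertices has odd size at least $3$. For $v\in U$, a \textit{$v$-partition} is a partition of $V(G-v)$ into two connected sets with odd $\eps$. A block of $G-v$ is \textit{loaded} if it is $(U-v)$-loaded. The swap used in the first part of the next claim also appears in~\cite{LPY}.

\claim{1}{Each part of a $v$-partition receives an even number of $v$-edges. No edge between the parts is incident with an odd neighbor of $v$.}
If the parts receive odd numbers of $v$-edges, color each with background $3$, taking its $v$-edges as $D$. A swap on one part, if needed, makes the coloring odd at $v$.

Now let an edge $f$ join a part $P$ to an odd neighbor $c$ of $v$ in the other part. Color each part with background $3$, taking $f$ and its $v$-edges as $D$, so that the colorings agree on $f$. If the result is not odd at $v$, swap on all edges meeting $P$ and on one edge $cv$. This keeps $c$ rainbow and gives an odd coloring of $G$.\done

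\claim{2}{A region adjacent to $v$ meets no loaded block of $G-v$.}
Otherwise, take a path in the region from a loaded block to a neighbor of $v$. Let $c$ be its last vertex in a loaded block $B$. By Proposition~\ref{bond}, an edge of $B$ at $c$ joins the parts of a $v$-partition $(P_1,P')$ with $c\in P'$. By Claim~1, $c$ is not adjacent to $v$. So the path continues, through a block that is not loaded, into a component $L\subseteq P'$ of $G-v-c$ with $\eps(L)$ even.

Let $P_2,\dots,P_k$ be the components of $P'-L-c$, where $\eps(P_2)$ is odd. Each $P_i$ is adjacent to $c$. By Claim~1, both $P_1$ and $P_2$ receive an even number of $v$-edges. Put $d=d(L,c)$ and $t=d(L,v)$, and let $E_0$ be the set of $v$-edges not going to $L$. By $2$-connectivity, $t>0$ and $E_0\ne\emptyset$. Also $|E_0|\equiv t$.

Given a color $b$ and a set $D\subseteq E_0$, color each $P_i$ with background $b$. Its boundary edges not colored $b$ are those in $D$ and, if parity requires it, one edge to $c$. In this \textit{outer coloring}, the sum at $c$ lies in $\{0,b\}$ exactly when $|D|$ is even. We only use $D=E_0$ or $|D|\le1$, so one of $P_1,P_2$ meets an even number of edges of $D$. Interchanging the two colors other than $b$ on that set adds $b$ to the sum at $c$ and keeps the sum at $v$. We call this an \textit{adjustment}. In each case below, $v$ receives the colors $1,2$ with odd multiplicities, and an adjustment, if needed, makes $c$ rainbow.

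If $t$ is odd, take $b=3$ and $D=E_0$. Color $L$ with background $3$, its other boundary colors being on its $v$-edges and one $c$-edge. Swap on $L$, if needed, to make the sum at $v$ equal to $3$.

If $t$ is even and $d$ is odd, take $b=1$, and let $D$ be one edge, which we may assume gets color $2$. Color $L$ with all of $\partial L$ in color $2$.

If $t$ and $d$ are even, then $G[L\cup\{c,v\}]$ has even order. So $L$ has a coloring with $1,2$ odd at $v$, no $3$ at $v$, and some sum $s\ne0$ at $c$. If $s\ne3$, use it with $b=s$ and $D=\emptyset$. If $s=3$, take $b=3$ and $D=E_0$. Use this coloring of $L$ if the outer sum at $v$ is $0$, and one with all of $\partial L$ in color $1$ otherwise.\done

We shall twice use the following observation $(**)$. In a $2$-connected graph $H$, suppose that $\{p,q\}$ separates $x$ from $r$, and that a block $B$ of $H-r$ contains $p,q,x$. Then $x$ is not a cutvertex of $H-r$. Indeed, a component of $H-r-x$ disjoint from $B$ could not be adjacent to $r$, so $x$ would be a cutvertex of $H$.

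\claim{3}{Every region $X$ has exactly two neighbors, and has even order.}
There are at least two neighbors. Suppose that $u,v,w$ are three. By Claim~2, the component of $G-v-w$ containing $X$ has even $\eps$. So another component contains an even vertex $x$. There is a $v$-$w$ path through $x$ with interior in that component, and another with interior in $X$. They form a cycle in a block of $G-u$. This block is loaded by $(**)$, and it meets $X$, contrary to Claim~2.

Let $u,w$ be the two neighbors. If $|X|$ is odd, we may assume that $d(X,u)$ is odd and $d(X,w)$ is even. In the graph $G-X$, apply Proposition~\ref{ext} to the connected set of all vertices other than $u$, with background $3$ and $D=\emptyset$. Then $w$ has the color $3$ and one more color. Giving that color to all edges meeting $X$ completes an odd coloring of $G$.\done

For $u,w\in U$, the edges $uw$ and the regions adjacent to both form the \textit{$u$-$w$ bundle}. By Claim~3, $u$ and $w$ have degrees of equal parity in it, and we call the bundle odd or even accordingly. The nonempty bundles are the edges of a $2$-connected simple graph $\Sigma$ on $U$.

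\claim{4}{All bundles are even.}
Suppose that $v$ is incident with an odd bundle. Let $T$ be the set of other ends of the odd bundles at $v$. A partition of $\Sigma-v$ into two connected sets of odd size extends to a $v$-partition of $G$. So, by Claim~1 and Proposition~\ref{bond}, no block of $\Sigma-v$ is both $T$-loaded and $(U-v)$-loaded.

The odd bundles avoiding $v$ form a $T$-join. Hence one of them, $uw$, lies in a $T$-loaded block $B$. If $\Sigma-u-w$ were connected, then $\{w\}$ and $U\setminus\{u,w\}$ would give a $u$-partition violating Claim~1. So $\Sigma-u-w$ has a component avoiding $v$. One of its vertices lies on a cycle of $\Sigma-v$ through $uw$, and therefore in $B$. By $(**)$, $B$ is $(U-v)$-loaded, a contradiction.\done

By Lemma~\ref{conn}, it remains to show that each region $X$ is preserving. Suppose that a coloring of $X$ avoids $\alpha$ at $u$ and $\beta$ at $w$, and has $\sigma\notin\{0,\alpha+\beta\}$. Give the rest of the bundle a color $\gamma\notin\{\alpha,\beta\}$. Its sums $s_u\in\{0,\alpha\}$ and $s_w\in\{0,\beta\}$ add up to $\sigma$. So exactly one is nonzero, say $s_u$.

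Delete the edges and regions of the bundle, and apply Proposition~\ref{ext} to all remaining vertices other than $u$, with background $\gamma$ and $D=\emptyset$. Interchange the other two colors, if needed, so that $\beta$ is missing at $w$. The two colorings combine to an odd coloring of $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
One direction is Lemma~\ref{easy}. For the other, let $G$ be tame and bad, and use induction on the order.

The two smaller graphs in a gluing or a vertex sum inherit tameness. Indeed, let $v$ be an even cutvertex of one of them. Each component left by deleting $v$ corresponds to a component of $G-v$ with the same parity of order and the same number of $v$-edges. By Propositions~\ref{glue} and~\ref{evencut}, we may therefore assume that $G$ has no proper $2$-edge cut and is not a vertex sum.

Suppose that $G$ has an even cutvertex $v$. By Proposition~\ref{evencut}, each component of $G-v$ receives an even number of $v$-edges. None has even order, since $G$ is not a vertex sum. By tameness each receives two $v$-edges, and so is a single vertex. There are exactly two of them, again because $G$ is not a vertex sum. Thus $G$ is a path of order $3$ with both edges doubled, which is of type $(c)$.

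Otherwise $G$ is $2$-connected by Proposition~\ref{oddcut}. So $G^\circ$ is $2$-connected and bad. If it has a proper $2$-edge cut, use Proposition~\ref{glue} and induction. If not, it is irreducible, and Lemma~\ref{one} or~\ref{many} applies. In both cases $G^\circ\in\mathcal G$, and hence $G\in\mathcal G$.
\end{proof}

\begin{corollary}\label{three}
A $3$-connected simple graph $G$ has $\chi'_o(G)=4$ if and only if it has a vertex $v$ of degree $4$ such that all other vertices are cubic and $G-v$ is bipartite.
\end{corollary}

\begin{proof}
If $G$ is bad, it is irreducible. It is not of type $(a)$, since simple complete graphs are regular. It is not of type $(c)$, since such a graph has parallel edges or a separating pair of vertices. So $G-v$ is a ladder without rungs. Conversely, by Proposition~\ref{cubic} the stated conditions make $G-v$ a bead. Now use Lemma~\ref{easy} and Theorem~\ref{four}.
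\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $G$ be a tame graph. Then
\[
\chi'_o(G)=
\begin{cases}
1&\text{if $G$ is odd;}\\
2&\text{if $G$ is not odd and has a balancing set;}\\
6&\text{if $G$ is a Shannon triangle of type $(2,2,2)$;}\\
5&\text{if $G$ is a Shannon triangle of type $(2,2,1)$;}\\
4&\text{if $G$ is any other member of $\mathcal G$;}\\
3&\text{otherwise.}
\end{cases}
\]
Moreover, $\chi'_o(G)$ can be computed in polynomial time.
\end{theorem}

\begin{proof}
The formula combines Theorems~\ref{four}, \ref{two} and~\ref{char}. To decide badness, follow the proof of Theorem~\ref{char}. Answer ``good'' as soon as one of the graphs met has even order, has a bridge, or violates a necessary condition in Proposition~\ref{evencut} or~\ref{oddcut}.

Each splitting replaces a graph of order $n$ by two graphs of orders $n_1,n_2\ge3$ with $n_1+n_2=n+1$, and it is bad exactly when both of them are. So there are fewer than $n$ splittings. Passing to a thin graph adds at most one edge for each pair of vertices.

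It remains to test whether the final graphs are of type $(a)$, $(b)$ or $(c)$. This only requires inspecting their regions and bundles. For a ladder, the rungs are the bouquets of size at least $3$ inside it, and the components left by deleting their vertices must be cubic beads arranged in sequence with them. All these tests take polynomial time.
\end{proof}

\section{Further work}

Tameness cannot be dropped from Theorem~\ref{char}. Take $K_5$, and join each of four of its vertices to a new vertex of its own by two parallel edges. In an odd $3$-edge-coloring, the edges of $K_5$ would have sum $0$ at each of these four vertices. They would then have sum $0$ at the fifth vertex too, which is impossible. So this graph is bad. It has no odd vertex, has bouquets of size $1$, has no proper $2$-edge cut, and is not a vertex sum. Hence it is not in $\mathcal G$.

\begin{question}
Which further graphs and operations are needed to generate all bad graphs?
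\end{question}

Question~5.2 of~\cite{PS} asks for a polynomial algorithm under any fixed bound on the even degrees. Theorem~\ref{main} provides one whenever the even \emph{cutvertices} have degree at most $4$, with no restriction on the other vertices. The example above belongs to the first case that it leaves open.

\begin{question}
Can $\chi'_o(G)\le3$ be decided in polynomial time when all even cutvertices of $G$ have degree at most $6$?
\end{question}

\end{document}
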